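\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\me}{\mathsf e}
\newcommand{\mk}{\mathsf k}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Slow forest fires in dimension one:\\ polynuclear growth and a sharp threshold for backfires}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On $\zz$, trees grow at rate $1$, are ignited at rate $\la$, and pass the fire to their neighbors at rate $\pi$. When $\la\to0$, $\pi\to\infty$ and $\la\pi\log^2(1/\la)\to0$, Le Cousin showed that fires look motionless over times of order $\log(1/\la)$. We prove that this picture persists over all times $o((\la\pi)^{-1/2})$, and we find a phase transition at the scale $(\la\pi)^{-1/2}$. It is governed by $y=\pi-\log(1/\la)/(4-4\log2)$. The process converges to flat polynuclear growth if and only if $y\to+\infty$. If $y$ converges to a finite value, the limiting fronts also branch, at an explicit rate. If $y\to-\infty$, branching takes over on a shorter time scale. The main estimate is an asymptotic equivalent of the exponentially small rate at which a front sends a fire back through its own wake.
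\end{abstract}

\section{Introduction}
We describe the model, review what is known about it, and outline the paper.

\subsection{The discrete model}
\begin{defin}
Each site of $\zz$ is vacant, occupied or burning, and carries three Poisson processes: \emph{seeds} at rate $1$, \emph{matches} at rate $\la$ and \emph{rings} at rate $\pi$. All are independent. A seed makes a vacant site occupied. A match ignites an occupied site. When a burning site rings, it becomes vacant and ignites its occupied neighbors. Nothing else has any effect. The resulting process $(\eta_t(i))_{t\ge0,i\in\zz}$ is the $(\la,\pi)$-FFP.
\end{defin}
This is the process constructed in \cite{lc}. It starts from the \emph{empty} configuration unless we say otherwise. We also use the \emph{single fire} configuration, in which $0$ is burning and all other sites are occupied. We write $C(\eta,i)$ for the maximal interval of occupied sites containing $i$. The letter $\pi$ always denotes the propagation rate.

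\subsection{Motivation and references}
\subsubsection*{Instantaneous propagation}
The model is a version of the Drossel--Schwabl model \cite{ds} of self-organized criticality. For $\pi=\infty$, van den Berg and J\'arai \cite{vdbj} found the order of the density of vacant sites, and Brouwer and Pennanen \cite{bp} estimated the frequency of small clusters. Bressaud and Fournier \cite{bf,bf2} obtained the scaling limit as $\la\to0$, with time accelerated by $\log(1/\la)$.

\subsubsection*{Finite propagation rate}
The closest work is that of Le Cousin \cite{lc}, who keeps the time scale $\log(1/\la)$ and finds three kinds of limits. If $\la\pi\log^2(1/\la)$ tends to infinity or to a positive constant, fires cross macroscopic clusters on this scale. The third case is the \emph{slow regime}
\begin{equation}\label{slow}
\la\to0,\qquad\pi\to\infty,\qquad\la\pi\log^2(1/\la)\to0.
\end{equation}
Assuming that $\log\pi/\log(1/\la)\to z_0$, he proves that fires do not move in the limit. The rescaled size of the cluster of $0$ at time $t\log(1/\la)$ then has the Gamma law $\Gamma(2,t-z_0)$, with shape $2$ and rate $t-z_0$, for $t>1\vee2z_0$. On that scale a given site never burns, so this theorem describes an initial transient. Our purpose is to follow the process until fires sweep the line.

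\subsubsection*{Annihilating fronts}
Bak, Chen and Paczuski \cite{bcp} studied a discrete time model without matches, in which fronts move deterministically. They argued, heuristically and numerically, that fronts annihilate in pairs and emit backward fronts at an exponentially small rate, mostly along straight paths. The idea of this mechanism is theirs. Here burning times are random and a backfire profits from slow steps, which changes even the exponential order of the rate. The limits we meet are known objects: the polynuclear growth (PNG) model \cite{ps1,ps2}, and ballistic annihilation with branching \cite{rdp}, also called a bullet model with creations \cite{casse}.

\subsubsection*{Main idea of the present paper}
In \cite{lc}, the fires lit just behind a front die at once with high probability. Over longer times this may fail, and all paths of fire in the wake must be considered. We compute the weight of the straight path with a Bessel function. A convolution equation for Dyck paths then shows that all other paths together are negligible in comparison.

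\subsection{Plan of the paper}
Section 2 states the results. Section 3 studies the wake of one front. Section 4 proves a general convergence theorem. Section 5 applies it to the slow regime and treats the cluster size distribution.

\section{Main results}
\subsection{Notation}
Limits are taken along arbitrary sequences of parameters, and $\pi$ is always large. The positive constants $c,C$ do not depend on $(\la,\pi)$. Intervals converge when their endpoints do. With $J_\nu$ the Bessel function of the first kind, put
\[
q(t)=1-e^{-t},\qquad \varphi(t)=\frac{\Gamma(2\pi+1)}{\pi^{2\pi}}J_{2\pi}(2\pi e^{-t/2}),\qquad p=\int_0^\infty e^{-t}\varphi(t)\diff t,\qquad\beta=\pi p.
\]
We will see in Lemma \ref{bessel} that, as $\pi\to\infty$,
\begin{equation}\label{beta}
\beta\sim c_*\,\pi^{1/2}e^{-\kappa\pi},\qquad \kappa=2-2\log2=0.613\ldots,\qquad c_*=\tfrac23\Gamma(\tfrac12)=1.181\ldots
\end{equation}

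\subsection{Heuristic scales and relevant quantities}
In time $\theta$ a front crosses about $\ell=\pi\theta$ sites, and these receive about $\la\pi\theta^2$ matches. Fronts therefore start to meet at times of order
\[\tau=(\la\pi)^{-1/2}.\]
The last condition in \eqref{slow} says exactly that $\tau\gg\log(1/\la)$, so the forest regrows instantly on this scale. We will show that a front emits backward fronts at rate $\beta$. By \eqref{beta},
\begin{equation}\label{betatau}
\beta\tau\sim c_*e^{-\kappa y_{\la,\pi}},\qquad\text{where}\quad y_{\la,\pi}=\pi-\frac{\log(1/\la)}{2\kappa}.
\end{equation}
For a time scale $\theta$ and $\ell=\pi\theta$, we observe the rescaled clusters and the numbers of fires:
\[
D^\theta_t(x)=\ell^{-1}C(\eta_{\theta t},\lfloor\ell x\rfloor),\qquad M^\theta_t(x)=\#\{\text{ignitions of $\lfloor\ell x\rfloor$ during }(0,\theta t]\}.
\]

\subsection{Definition of the limit process}
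\begin{defin}
Let $a,b\ge0$. The process $\mathrm{FP}(a,b)$ consists of fronts moving on $\rr$ with velocity $\pm1$, subject to the following rules.
\begin{enumerate}[nosep]
\item Each mark of a Poisson measure of intensity $a\diff x\diff t$ creates two fronts of opposite velocities.
\item At rate $b$, each front creates a front of the opposite velocity at its own position, and moves on.
\item Two approaching fronts disappear when they meet.
\end{enumerate}
It starts with no front or, in the single fire case, with an extra mark at $(0,0)$. We call $D_t(x)$ the interval between the nearest fronts on each side of $x$ at time $t$, and $M_t(x)$ the number of fronts crossing $x$ during $(0,t]$.
\end{defin}
To construct it, first draw the \emph{free process}, which obeys rules 1 and 2 only. Each mark generates a Yule process, so a bounded set meets finitely many trajectories. Whether a front is alive at $(x,t)$ is then decided chronologically inside the triangle $\{(y,s):|y-x|\le t-s\}$. If $a,t>0$, there are a.s.\ fronts on both sides of $x$, by spatial stationarity and finite range of dependence. In the single fire case with $a=0$, this holds for $|x|<t$.

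For $\mathrm{FP}(1,0)$, the function $M$ is the height of the \emph{flat PNG model} with nucleation intensity $1$, and $D_t(x)$ is its terrace containing $x$.

\subsection{The convergence result}
Convergence of processes indexed by $(x,t)\in\rr\times(0,\infty)$ means convergence of finite dimensional distributions.

\begin{theo}\label{main}
Consider the $(\la,\pi)$-FFP in the slow regime \eqref{slow}.
\begin{enumerate}
\item Let $\log(1/\la)\ll\theta\ll\tau$. Then $\la\theta\,C(\eta_{\theta t},\lfloor x/(\la\theta)\rfloor)$ converges to the gap around $x$ between the positions of the marks, up to time $t$, of a Poisson measure of intensity $\diff x\diff t$. In particular $\la\theta|C(\eta_\theta,0)|$ converges in law to $\Gamma(2,1)$.
\item $(D^\tau,M^\tau)$ converges to the pair $(D,M)$ of the flat PNG model if and only if $y_{\la,\pi}\to+\infty$.
\item If $y_{\la,\pi}\to y\in\rr$, then $(D^\tau,M^\tau)$ converges to the pair $(D,M)$ of $\mathrm{FP}(1,c_*e^{-\kappa y})$.
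\item Let $y_{\la,\pi}\to-\infty$, so that $1/\beta\ll\tau$. If $\zeta_1<\zeta_2$ are the first two ignition times of $0$, then $\pp[\zeta_1>\tau t]\to e^{-t^2}$ and $\beta(\zeta_2-\zeta_1)$ is tight. Starting from a single fire, $(D^{1/\beta},M^{1/\beta})$ converges on $\{|x|<t\}$ to the pair $(D,M)$ of $\mathrm{FP}(0,1)$.
\end{enumerate}
\end{theo}
Every sequence in the slow regime has a subsequence covered by point 2, 3 or 4. No assumption on $\log\pi/\log(1/\la)$ is made. Point 2 applies whenever $z_0>0$, and the transition lies inside the single class $z_0=0$ of \cite{lc}. The core of the proof is the following statement.

\begin{theo}\label{general}
Let $\pi\to\infty$, and let $\la\ge0$ and $\theta$ satisfy
\[\theta/\log\pi\to\infty,\qquad\la\pi\theta^2\to a<\infty,\qquad\beta\theta\to b<\infty.\]
Start from the empty configuration if $a>0$, and from a single fire if $a=0$. Then $(D^\theta,M^\theta)$ converges to the pair $(D,M)$ of $\mathrm{FP}(a,b)$, on $\{|x|<t\}$ in the second case.
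\end{theo}

\subsection{Cluster size distribution}
In the limit of \cite{lc}, cluster sizes decrease to zero like $1/t$. In the PNG regime they in fact saturate at the order $\sqrt{\pi/\la}$.
\begin{cor}\label{cor}
Assume \eqref{slow} and $y_{\la,\pi}\to+\infty$. Taking first the limit in $(\la,\pi)$ and then $t\to\infty$, we have in law
\[
\sqrt{\la/\pi}\,|C(\eta_{\tau t},0)|\longrightarrow\Gamma(2,\sqrt2),\qquad
\frac{M^\tau_t(0)-\sqrt2\,t}{2^{-5/6}t^{1/3}}\longrightarrow F_1,
\]
where $F_1$ is the GOE Tracy--Widom distribution.
\end{cor}

\begin{rem}
Two questions are left open. When $y_{\la,\pi}\to-\infty$, we do not describe the interior of the burnt region on the scale $\tau$; we expect all its clusters to be $o(\pi\tau)$. We also do not exchange the limits in Corollary \ref{cor}, so we claim nothing about invariant measures of the discrete process.
\end{rem}

\section{Propagation lemmas}
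This section involves only seeds and rings. We set
\[N=\lceil10\pi\log\pi\rceil.\]
By Chernoff's bound, a sum of $N+O(1)$ independent exponential variables of rate $\pi$ satisfies
\begin{equation}\label{chernoff}
\pp\big[\text{sum}\notin[5\log\pi,20\log\pi]\big]\le e^{-cN}.
\end{equation}
By \eqref{beta}, this bound is $o(p)$.

\subsection{Lines and branches}\label{lines}
An \emph{episode} is a site together with a maximal time interval during which it burns. A \emph{path} is a nearest neighbor sequence $(\gamma_j)$ with a starting time. It leaves $\gamma_j$ and reaches $\gamma_{j+1}$ at the first ring $t_j$ of $\gamma_j$ after its arrival there. A chain of episodes, each igniting the next, is a path. For a fixed sequence of steps started at a stopping time, the \emph{durations} $d_j=t_j-t_{j-1}$ are i.i.d.\ exponential of rate $\pi$.

A \emph{line} is a path that never turns. Since ``first ring after $t$'' is nondecreasing in $t$, induction gives:
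\begin{equation}\label{ahead}
\text{a path that starts on a line never gets ahead of it.}
\end{equation}
Fix a line started at a stopping time. We label its sites $0,1,2,\dots$, picture it as moving to the right, and call $s_i$ the time at which it leaves $i$.

A \emph{branch with root $r\ge1$} is a finite path that follows the line up to $r$ and then steps to $r-1$. We index it so that $\gamma_j=r+j$ for $j\le0$; thus $t_0=s_r$ and $\gamma_1=r-1$. Its \emph{steps} are the moves $\gamma_j\to\gamma_{j+1}$ with $j\ge0$. Branches are stopped on reaching $r\pm N$, and those that do not get there are \emph{confined}. If $r<N$ we only consider branches with at most two steps.

For the step $j$, let $j^*$ be the largest $i<j$ with $\gamma_i\in\{\gamma_j,\gamma_{j+1}\}$, and $j^*=0$ if there is none. The \emph{window} of this step is the time interval $(t_{j^*},t_j)$ at the site $\gamma_{j+1}$. For a turn it has length $d_j$. For a straight step it begins at the previous departure from $\gamma_j$, if there is one. The branch is \emph{open} if each of its windows contains a seed. Windows at the same site are disjoint, so
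\begin{equation}\label{open}
\pp[\gamma\text{ is open}]=\E\prod_j q(t_j-t_{j^*}).
\end{equation}

\begin{lem}\label{necessary}
Suppose that a branch is a chain of episodes. If it has more than two steps, suppose also that the line has so far ignited each site of $[r+1,r+N]$ that it has reached. Then the branch is open.
\end{lem}
\begin{proof}
Just after a burning site rings, neither it nor its neighbors are occupied. So $\gamma_{j+1}$ needs a seed in its window, whenever an index $i$ as above exists. Otherwise $\gamma_{j+1}=\gamma_j+1\ge r+2$. By \eqref{ahead}, the line burns $\gamma_j$ before the branch does. It thus ignites $\gamma_{j+1}$ during $(t_0,t_j)$, and a new seed is again needed.
\end{proof}

We call $r$ \emph{quiet} if no branch with root $r$ and two steps is open. By \eqref{open},
\begin{equation}\label{quiet}
\pp[\text{the first step at $r$ is open}]\le\pi^{-1},\qquad\pp[r\text{ is not quiet}]\le2\E[d_0(d_0+d_1)]=6\pi^{-2}.
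\end{equation}

\begin{lem}\label{confined}
The probability that some open confined branch with root $r$ leaves its last site after time $s_r+t$ is at most $Ce^{-t/50}$.
\end{lem}
\begin{proof}
Cut the steps into successive blocks. A block consists of a turn, the next step whatever it is, and all straight steps that follow. The last block may be a single turn. A block has at most $2N$ steps and at most $4N$ possible shapes. If it begins with step $j$ and has at least two steps, its factors in \eqref{open} are bounded by $d_j(d_j+d_{j+1})$. Multiply this by $\exp(\frac1{50}\sum d_i)$, the sum being over the block, take expectations, and sum over shapes. The result is at most
\[CN\pi^{-2}\Big(1-\frac1{50\pi}\Big)^{-2N}\le C\pi^{-3/5}\log\pi\le\frac12.\]
Different blocks use different durations. Sum over the number of blocks and apply Markov's inequality.
\end{proof}

For $r\ge N$, let $A_r$ be the event that the straight branch from $r$ to $r-N$ is open. We call it a \emph{backfire}. Let $B_r$ be the event that some other open branch reaches $r\pm N$. The next three subsections prove the main estimate.

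\begin{prop}\label{rate}
As $\pi\to\infty$, we have $\pp[A_r]\sim p$ and $\pp[B_r]=o(p)$.
\end{prop}

\subsection{A harmonic function}
Put $I(t)=\pi\int_0^t\sqrt q$. We have $q(t+u)-q(u)=e^{-u}q(t)$, and $q(t+u)\le2q(t)$ for $u\le t$. Hence
\begin{equation}\label{super}
I(t+s)-I(t)-I(s)\ge\tfrac\pi3\sqrt{q(t)}\,q(s)\qquad(0\le s\le t).
\end{equation}
Define $w=-\varphi'/\varphi$, $g(t)=e^{\pi t}\varphi(t)$ and $G=gw/\pi$.

\begin{lem}\label{bessel}
\begin{enumerate}[label=(\roman*)]
\item The functions $w,g,G$ are nondecreasing, $\pi\sqrt q\le w\le\pi$, and $\sqrt{q(t)}\exp(-\pi e^{-t})\le G(t)\le g(t)\le1$.
\item If $d$ is exponential of rate $\pi$, then $g(t)=\E\,G(t+d)$, $G(t)=\E(qg)(t+d)$ and $p=\E(qG)(d)$.
\item $\varphi(t+s)\le\varphi(t)e^{I(t)-I(t+s)}$ and $\varphi(t)\le\varphi(0)e^{-I(t)}(w(0)/w(t))^{1/2}$.
\item $w(0)\asymp\pi^{2/3}$, $p\asymp\pi^{-2/3}\varphi(0)$, and \eqref{beta} holds.
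\end{enumerate}
\end{lem}
\begin{proof}
Bessel's equation gives $\varphi''=\pi^2q\varphi$, that is, $w'=w^2-\pi^2q$. We have $\varphi>0$ because $J_\nu>0$ on $(0,\nu]$. The power series of $J_\nu$ shows that $g\to1$ and $w\to\pi$ as $t\to\infty$. As $\varphi$ is convex and tends to $0$, $w>0$. If $w<\pi\sqrt q$ at some time, then $w$ decreases from that time on and cannot tend to $\pi$. So $w\ge\pi\sqrt q$ and $w'\ge0$. It follows that $0\le g'/g=\pi-w\le\pi e^{-t}$, which gives (i).

Point (ii) follows by integration from $G=-e^{\pi t}\varphi'/\pi$ and $\pi^2q\varphi=\varphi''$. For (iii), integrate
\[w-\pi\sqrt q=\frac{w'}{w+\pi\sqrt q}\ge\frac{w'}{2w}\ge0.\]

For (iv) we use the classical asymptotics \cite[\S10.19(iii)]{dlmf}: for fixed $z\ge0$, as $\nu\to\infty$,
\[J_\nu\big(\nu-(z+o(1))(\nu/2)^{1/3}\big)\sim(2/\nu)^{1/3}\mathrm{Ai}(z),\qquad J_\nu'(\nu)\sim(2/\nu)^{2/3}|\mathrm{Ai}'(0)|.\]
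With $K_\pi=\Gamma(2\pi+1)\pi^{-2\pi}$, they give $\varphi(z\pi^{-2/3})\sim K_\pi\pi^{-1/3}\mathrm{Ai}(z)$ and $w(0)\asymp\pi^{2/3}$. Dominated convergence, justified by (iii), and $\int_0^\infty\mathrm{Ai}=1/3$ yield $p\sim K_\pi/(3\pi)$. Stirling's formula gives \eqref{beta}.
\end{proof}

\subsection{Excursions}
An \emph{excursion} is a nearest neighbor sequence from $0$ to $0$ that is positive in between. Its \emph{depth} is its maximum. It is \emph{simple} if it turns only once. Give its positive entries, called visits, independent exponential durations of rate $\pi$, and call their sum the \emph{gap}. The \emph{weight} $W$ is a product over visits. The factor of a visit is
\begin{itemize}[nosep]
\item $q(\text{its duration})$ if the sequence turns there;
\item $q(\text{time from the end of the previous visit to this site to the end of this one})$ if the sequence goes straight down;
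\item $1$ if the sequence goes straight up.
\end{itemize}
The \emph{value} of the excursion is $\E[W\,G(\mathrm{gap})]$.

Each excursion defines a measure $\mu(\diff t)=\E[W;\mathrm{gap}\in\diff t]$. Let $\me(\diff t)=\pi e^{-\pi t}\diff t$ and $\mk=q\me$. \emph{Lifting} an excursion, that is, adding one step at each end, changes $\mu$ into
\[\mathcal T\mu=\me*\big(q\cdot(\mu*\me)\big).\]
By Lemma \ref{bessel}(ii), lifting preserves the value, and every simple excursion has value $p$.

\begin{lem}\label{tilt}
For a simple excursion, under the probability with density $WG(\mathrm{gap})/p$, each duration exceeds $\pi^{-1/2}$ with probability at most $\exp(-c\pi^{1/4})$.
\end{lem}
\begin{proof}
Reveal the durations from the top site downwards, taking at each site the later visit first. The top duration exceeds $u$ with probability at most $\varphi(u)/p$. If the durations revealed so far have sum $t$, Lemma \ref{bessel}(ii) shows that the next one exceeds $u$ with probability $\varphi'(t+u)/\varphi'(t)$ or $\varphi(t+u)/\varphi(t)$, alternately. All these are at most $C\pi e^{-I(u)}$, by Lemma \ref{bessel} and \eqref{super}.
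\end{proof}

\begin{lem}\label{dyck}
The non-simple excursions of depth at most $3N$ have total value at most $CNp\,\pi^{-1/6}$.
\end{lem}
\begin{proof}
Let $X_n$ be the sum of the measures of all excursions of depth at most $n\le\infty$, and let $L_n=\int G\diff X_n$. Decomposing at the visits to $1$, we find $X_0=0$ and
\begin{equation}\label{rec}
X_{n+1}=\mk+\sum_{j\ge0}(X_n*\mk)^{*j}*\mathcal TX_n=\mk+\mathcal TX_n+X_n*\mk*(X_{n+1}-\mk).
\end{equation}

\step{Step 1} We bound the density of $X_\infty$ on $[0,4]$. Write it as $\pi e^{-\pi t}x(t)$. The function $x$ is finite and continuous, because there are at most $2^m$ excursions with $m$ visits, each with a density below that of $\me^{*m}$. Let $y(t)=\int_0^tx$. Then \eqref{rec} reads
\[x(t)=q(t)+\pi^2\int_0^tqy+\pi^2\big(q*x*(x-q)\big)(t),\qquad\text{so that}\quad x'\le1+\pi^2qy+\pi^2\,y*x.\]
Let $\sigma=\max(\pi\sqrt q,\pi^{2/3})$ and $\Sigma(t)=\int_0^t\sigma$. Then $I\le\Sigma\le I+2$ and $w\ge c\sigma$. As $\sigma$ is nondecreasing, $m=y+x/\sigma$ satisfies $m(0)=0$ and
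\begin{equation}\label{gron}
m'\le\sigma m+(1+\pi^2\,y*x)/\sigma.
\end{equation}
By \eqref{super}, for $t\le4$,
\[\int_0^te^{\Sigma(s)+\Sigma(t-s)}\diff s\le Ce^{\Sigma(t)}\min\Big(t,\frac1{\pi\sqrt{q(t)}}\Big)\le \frac{Ce^{\Sigma(t)}}{\sigma(t)}.\]
Suppose that $m\le2\pi^{-4/3}e^\Sigma$ on $[0,t]\subset[0,4]$. Then $y*x\le C\pi^{-8/3}e^\Sigma$ there, and \eqref{gron} gives
\[m(t)e^{-\Sigma(t)}\le\int_0^4\frac{e^{-\Sigma}}\sigma+C\pi^{-2/3}\int_0^4\frac1\sigma\le\pi^{-4/3}+C\pi^{-5/3}.\]
By continuity the assumed bound holds on all of $[0,4]$. On this interval we thus have
\begin{equation}\label{point}
x\le C\pi^{-4/3}\sigma e^I,\qquad x*x\le C\pi^{-8/3}\sigma e^I.
\end{equation}
Together with \eqref{super} and $I(2+s)-I(2)\le\pi s$, this implies
\begin{equation}\label{short}
X_\infty([0,2])\le\int_0^2e^{\pi s+I(2)-I(2+s)}X_\infty(\diff s)\le C\pi^{-1/3}\int_0^2\sigma(s)e^{-c\pi s}\diff s\le C\pi^{-2/3}.
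\end{equation}

\step{Step 2} We integrate the last term of \eqref{rec} against $G$. Since $q(u)\le u$ and $w$ is nondecreasing,
\[\int G(t+u)\,\mk(\diff u)\le e^{\pi t}\int_t^\infty\varphi\le\frac gw(t).\]
Hence $L_{n+1}\le p+L_n+\iint\frac gw(s+t)X_n(\diff s)X_{n+1}(\diff t)$. We cover the quadrant by three regions.

On $\{s+t\le4\}$, by \eqref{point} and Lemma \ref{bessel}(iii)--(iv), the integral is at most
\[\pi^2\int_0^4(x*x)\frac\varphi w\le C\pi^{-2/3}\varphi(0)\int_0^4\pi^{-1/6}q^{-1/4}\le Cp\,\pi^{-1/6}.\]
On $\{s\le2\le t\}$, Lemma \ref{bessel}(i),(iii) give $\frac gw(s+t)\le C\pi^{-1}G(t)e^{\pi s+I(2)-I(2+s)}$. By \eqref{short}, this region and its mirror image contribute at most $C\pi^{-5/3}L_{n+1}$. Finally, $\{s,t\ge2\}$ contributes at most $L_nL_{n+1}/G(2)^2\le Ce^{0.3\pi}L_nL_{n+1}$.

\step{Step 3} Let $n<3N$ and assume that $L_n\le2np$. Recall that $p\le e^{-0.6\pi}$. The mass of $X_n$ is at most $C\pi^{-2/3}+L_n/G(2)<1$, so $L_{n+1}<\infty$ by \eqref{rec}. Step 2 now gives
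\[(1-C\pi^{-5/3})L_{n+1}\le L_n+p(1+C\pi^{-1/6}).\]
As $N\pi^{-5/3}\le\pi^{-1/6}$, induction yields $L_n\le np(1+C'\pi^{-1/6})$ for all $n\le3N$. The simple excursions contribute exactly $np$.
\end{proof}

\subsection{The rate of backfires}
\begin{proof}[Proof of Proposition \ref{rate}]
\step{Step 1} Seen from $r-N$, the line followed by the straight branch is a simple excursion of depth $N$, and $\pp[A_r]=\E W$. By \eqref{chernoff} and Lemma \ref{bessel}(i), $G(\mathrm{gap})=1-o(1)$ outside an event of probability $o(p)$. Hence $\pp[A_r]\sim p$. The same argument shows that the law of the durations given $A_r$ is within $o(1)$, in total variation, of the law in Lemma \ref{tilt}.

\step{Step 2} Any other branch ending at $r-N$ gives a non-simple excursion of depth less than $2N$, whose first turn is at height $N$. Its product in \eqref{open} is at most $W$. Let $V$ be the total value of these excursions. Lifting each of them $0,1,\dots,N-1$ times produces distinct non-simple excursions of depth at most $3N$. So $NV\le CNp\pi^{-1/6}$ by Lemma \ref{dyck}. Outside one event of probability $o(p)$, we have $s_r-s_{r-N}\ge5\log\pi$, and then $G(\mathrm{gap})\ge1/2$ for all of them. One of these branches is therefore open with probability at most $2V+o(p)=o(p)$.

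\step{Step 3} Consider a branch $\gamma$ ending at $r+N$. In \eqref{open}, the first factor is $q(d_0)$. Let $\tilde W$ be the product of the factors of the later turns and of the straight steps to the right. It does not involve $d_j$ for $j\le0$, so $\pp[\gamma\text{ is open}]\le\pi^{-1}\E\tilde W$.

Replace the past of $\gamma$ by the sequence $r+N,r+N-1,\dots,r$, with new independent durations. After reflection this is an excursion $\gamma'$ of depth less than $2N$, and $\gamma\mapsto\gamma'$ is injective. The replacement can only lengthen the windows in $\tilde W$, so the weight of $\gamma'$ is at least $\tilde W$. Its gap includes $N$ durations independent of $\tilde W$. By \eqref{chernoff}, $\E\tilde W$ is thus at most $C$ times the value of $\gamma'$. By Lemma \ref{dyck}, the branches with $\gamma'$ non-simple contribute at most $C\pi^{-1}Np\pi^{-1/6}=o(p)$.

If $\gamma'$ is simple, then $\gamma$ makes $j<N$ steps to the left and then goes straight to the right. The case $j=1$ contributes at most $Cp/\pi$. If $j\ge2$, we also keep the factor $q(d_0+d_1)$ of the second step. We have
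\[\E[q(d_0)q(d_0+d_1)\mid d_1]\le2\pi^{-2}+\pi^{-1}q(d_1).\]
Lemma \ref{tilt}, applied to $\gamma'$, bounds the contribution of each $j\ge2$ by $Cp\pi^{-3/2}$. The sum over $j$ is $o(p)$.
\end{proof}

\subsection{The shape of a backfire}
On $A_r$, prolong the straight branch into a line moving to the left, with its own site $0$ at $r$. We call it the \emph{child}, and say that it is \emph{born} when it reaches $r-N$. This is a stopping time, at which $A_r$ is decided.

Let $\omega_i$ denote the seeds and rings at the site $i$ of the parent line, counted from the arrival of that line. The $\omega_i$ are i.i.d., and $A_r$ is a function of $\omega_{r-N},\dots,\omega_r$. It is independent of all seeds and rings to the left of $r-N$.

\begin{lem}\label{shape}
Let $r\ge3\pi^3$. Given $A_r$, the following hold with probability tending to $1$, uniformly in $r$.
\begin{enumerate}[label=(\alph*)]
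\item The sites $r'$ of the parent with $0<|r'-r|\le\pi^{3/2}$ are quiet, and so are the sites $1,\dots,2N$ of the child.
\item For $1\le j\le\pi^3$, the site $r-j$ receives a seed before the child reaches it, and after the end of all visits to it by the parent and by its open branches with root other than $r$.
\item At most $40\log\pi$ time units separate the arrival of the parent at $r-N$ from the birth of the child. Moreover $s_r-s_{r-\lfloor\pi^3/2\rfloor}\ge\pi^2/4$.
\end{enumerate}
\end{lem}
\begin{proof}
Point (c) fails with unconditional probability $o(p)$, by Chernoff's bound. Shift the labels so that $r=0$, and let $\e=\pi^{-1/2}$. Call \emph{near roots} the nonzero sites of $[-N,2]$ on the parent and the sites $1,\dots,N$ of the child. Quietness of any other root in (a) is independent of $A_0$, so \eqref{quiet} handles those roots.

\step{Step 1} We treat the near roots. Condition on $A_0$, on the durations of the parent on $[-N,2]$, and on those of the child up to its site $N$. By Lemma \ref{tilt}, Step 1 of the previous proof and \eqref{chernoff}, we may assume that each is at most $\e$ and that their sum is at most $C\log\pi$. Outside these visits the rings are still Poisson. The seeds are Poisson, conditioned on each of the $N$ windows of $A_0$ being nonempty. For $1\le k<N$, the conditioned window at $-k-1$ begins at $s_{-k}$ and ends after $s_0$.

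Say that a root has a \emph{spark} if its first step is open. The window of that step has the duration of the root as its length, and it is disjoint from the conditioned windows. So the expected number of sparks at near roots is at most $C\log\pi$. For the roots $-k$ with $s_0-s_{-k}\le\sqrt\e$ it is at most $2\sqrt\e$, and we may assume that these have no spark.

Any other spark lasts at most $\e$, except with probability $e^{-\pi\e}$. Its two possible second windows then have length at most $2\e$. These windows, and the visit of the spark itself, can only meet conditioned windows of length at least $\sqrt\e/2$. The chance that one of these three contains a seed is therefore at most $C\e/q(\sqrt\e/2)\le C\sqrt\e$. As $\sqrt\e\log\pi\to0$, this proves (a). It also proves (b) for $j\le N$, since the seed in the conditioned window comes after the spark, if there is one.

\step{Step 2} Let $N<j\le\pi^3$. We check that, with high probability, all visits mentioned in (b) end before $s_0-4\log\pi$. First, $s_{-N}\le s_0-5\log\pi$ by \eqref{chernoff}. Second, the roots in $[-\pi^{3/2},-N]$ are quiet and their sparks last less than $1$. Third, branches with root in $[-2\pi^3,-\pi^{3/2}]$ are independent of $A_0$. By Proposition \ref{rate} and Lemma \ref{confined}, the open ones are confined and last less than $\log^2\pi$, while the parent leaves their roots before $s_0-\sqrt\pi/2$.

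Finally, all the sites $-j$ receive a seed during $(s_0-4\log\pi,s_0)$, except with conditional probability at most $\pi^3\pi^{-4}$.
\end{proof}

\begin{lem}\label{poisson}
If $\ell p\to b\in(0,\infty)$, the points $r/\ell$ such that $A_r$ occurs converge to a Poisson process of rate $b$.
\end{lem}
\begin{proof}
Here $\ell$ is exponentially large in $\pi$. Discard $r<3\pi^3$, and group the other sites into blocks of length $N^2$ separated by gaps of length $N$. The expected number of points lost from a bounded interval is $o(1)$, and the blocks are i.i.d. Given $A_r$, another backfire occurs in the same block with probability $o(1)$. This follows from Lemma \ref{shape}(a) within distance $N$, and from independence and $N^2p\to0$ beyond. So a block contains one point with probability $(1+o(1))N^2p$, and more with probability $o(N^2p)$.
\end{proof}

\section{Convergence to the front process}
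We prove Theorem \ref{general} on a time interval $[0,T]$. Put $h=100\log\ell$. The hypotheses give
\[\ell p\to b,\qquad N=o(\ell),\qquad h=o(\theta).\]
If $b>0$, then $h=O(\pi)$ and every power of $\pi$ is $o(\theta)$. Space is rescaled by $\ell$ and time by $\theta$.

\subsection{Localization}\label{loc}
Delete the matches outside $[-A\ell,A\ell]$. A disagreement between the two processes can pass from a site to its neighbor only at a ring of the former. It therefore stays behind the two lines started inwards from $\pm A\ell$ at time $0$. With probability tending to $1$, nothing changes in the rescaled box $\{|x|\le A-T-1\}\times[0,T]$. The same holds for the limit process, whose clusters at the points considered are bounded. Letting $A\to\infty$ at the end, it suffices to treat the truncated processes and to intersect clusters with this box.

The rescaled matches converge to finitely many Poisson marks of intensity $a$. We couple them so that they converge a.s., and we condition on them. The single fire is treated as a match at $(0,0)$.

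\subsection{The coupling}
We define a family $\mathcal V$ of lines from seeds and rings only. Each match starts two lines, one in each direction. On every line of $\mathcal V$, each event $A_r$ with $r\ge2N$ adds a child to $\mathcal V$. Lines pass through one another. We keep those born before $\theta T$ and number them in order of birth. Birth times are stopping times, so Section 3 applies to each line from its birth on.

\begin{lem}\label{free}
The genealogy, directions and rescaled birth points of $\mathcal V$ converge in law to those of the free process.
\end{lem}
\begin{proof}
If $b=0$, there is no child with probability tending to $1$, by Proposition \ref{rate}. Let $b>0$. Cut time into slots of length $\delta\theta$. Define $\mathcal V^\delta$ by keeping a backfire $A_r$ only if the parent's arrival at $r-N$ and the child's birth lie in the same slot, and the parent was born before that slot.

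We claim that $\mathcal V^\delta$ converges to the free process in which each front is sterile until the end of the slot of its birth. We argue by induction on slots. At the start of a slot, the Markov property provides finitely many fresh lines. Their limiting trajectories are a.s.\ distinct, so they meet at finitely many times. Remove a small neighborhood of these times; the expected number of births lost is proportional to its length. Cut the remaining time into finitely many intervals during which the lines stay, with high probability, in disjoint macroscopic intervals of space. During each of them the lines use independent seeds and rings. By Lemmas \ref{poisson} and \ref{shape}(c) and the law of large numbers, their births converge to independent Poisson processes of rate $b$, conditionally on the past. This proves the claim.

A discarded backfire has $s_r$ within $\delta\theta+o(\theta)$ after the birth of the parent, or within $o(\theta)$ of the end of a slot, unless Lemma \ref{shape}(c) fails. A given line thus has one with probability at most $b\delta+o(1)$. For each $K$,
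\[\pp[\mathcal V\ne\mathcal V^\delta]\le\pp[\#\mathcal V^\delta>K]+K(b\delta+o(1)).\]
The same bound holds for the limit processes, and the limit of $\#\mathcal V^\delta$ is dominated by the size of the free process. Let $\delta\to0$ and then $K\to\infty$.
\end{proof}

By Skorokhod's representation we assume that this convergence is almost sure. Rule 3 turns the free process into $\mathrm{FP}(a,b)$. We call a line \emph{live} if the corresponding front is created in $\mathrm{FP}(a,b)$. If two fronts annihilate, we stop their lines on the sites where they first become adjacent, and call this a \emph{collision}.

Almost surely the limiting picture is generic. Births and meeting points are distinct. Trajectories of the same direction are disjoint. A birth point lies on no trajectory except those of the newborn fronts and their parent. It follows that, before it is stopped, a live line comes within rescaled distance $o(1)$ of another live trajectory in four situations only: its birth from a match, its birth as a child, the birth of one of its children, and its collision.

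\subsection{A favorable event}
Consider the following conditions.
\begin{enumerate}[label=(F\arabic*)]
\item Up to time $\theta T$, each line makes at most $2T\ell$ steps and stays within rescaled distance $o(1)$ of its limiting trajectory.
\item Each site $i$ with $|i|\le(A+2T+1)\ell$ has a seed and a ring in every subinterval of $[0,2\theta T]$ of length $h$.
\item On each line the sites $1,\dots,2N$ are quiet. For $2N\le r\le2T\ell$, the event $B_r$ fails and all open confined branches with root $r$ end before $s_r+h$.
\item Every backfire in $\mathcal V$ satisfies the conclusions of Lemma \ref{shape}. There is none if $b=0$.
\item Suppose that two lines of $\mathcal V$ approach each other and come to distance $5N$. Then the next $5N$ sites of each are quiet, and each makes more than $N$ further steps before they are adjacent. Once they are adjacent, no seed falls on their two sites until both have rung.
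\end{enumerate}
These hold with probability tending to $1$. Indeed $\#\mathcal V$ is tight, so it suffices to treat one line or one pair. Condition (F1) is the law of large numbers, and (F2) fails with probability $O(\ell\theta e^{-h/2})$. Condition (F4) fails with probability $O(\pi^3p)+o(1)$, by Lemma \ref{shape} and a sum over $r$. The first part of (F3) follows from \eqref{quiet}, or from (F4) for a child. The second part fails with probability at most $2T\ell(o(p)+C\ell^{-2})$, by Proposition \ref{rate} and Lemma \ref{confined}. For (F5), use the strong Markov property when the distance is $5N$ and when it is $1$. Each step in between is made by either line with probability $1/2$, so (F5) fails with probability $O(N\pi^{-2}+e^{-cN}+\pi^{-1})$.

\subsection{Heart of the proof}
\begin{lem}\label{heart}
With probability tending to $1$, the following holds up to time $\theta T$. Each live line is a chain of episodes until its collision. Every other episode lies on an open confined branch of a live line, and ends at most $h$ time units after that line leaves the root.
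\end{lem}
\begin{proof}
We work on the favorable event, far enough along the sequence, and argue by induction over the successive matches and rings. Assume that the statement holds so far. Then all episodes so far lie within rescaled distance $o(1)$ of live trajectories. By (F2), a site that has not burnt during the last $h$ time units is occupied. For the empty initial configuration this requires the time to exceed $h$, which is true of all matches. In particular each match falls on an occupied site.

\step{Step 1} A live line ignites its next site, unless it has reached its collision. Its own branches have not visited that site, by \eqref{ahead}. So we only need to examine the four situations listed above.

\emph{Birth from a match, or birth of a child.} The other line moves away in the opposite direction. Its first $2N$ sites are quiet and its later branches are confined. So none of its episodes lies beyond its own site $0$, on the side of our line.

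\emph{Birth as a child, at the root $r$.} The first $\pi^3$ sites are occupied on arrival by Lemma \ref{shape}(b). Further on, the parent and its branches have left before $s_r-\pi^2/4+h$, by Lemma \ref{shape}(c). This is earlier than $s_r-h$, as $h=O(\pi)$.

\emph{Collision.} Until the two lines are adjacent, the next site has not been visited by the other line. By \eqref{ahead}, it has not been visited by that line's branches either.

\step{Step 2} No line continues after its collision. The first of the two adjacent sites to ring finds the other burning. The second finds the first vacant, by (F5).

\step{Step 3} Any other new episode descends from a live line through a turn; take the last such line in its ancestry, and let $r$ be the root. If $r$ is quiet, Lemma \ref{necessary} shows that the branch is open and has a single step. It lasts at most $h$, by (F2). If $r$ is not quiet, then $r>2N$ by (F3), and by (F5) the line has no collision within $N$ sites of $r$. So Lemma \ref{necessary} applies and the branch is open. The event $A_r$ fails, for otherwise the first step would belong to a live child, contrary to our choice of line. The event $B_r$ fails too. Hence the branch is confined, and it ends before $s_r+h$ by (F3).
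\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{general}]
Fix one of the points $(x,t)$, with $t<T$. Almost surely it lies on no trajectory, and no birth or collision takes place at time $t$. By Lemma \ref{heart}, at time $\theta t$ there is a burning site within $o(\ell)$ of each front of $\mathrm{FP}(a,b)$. By the same lemma and (F2), all sites of the box outside an $o(\ell)$ neighborhood of these fronts are occupied. So $D^\theta_t(x)\to D_t(x)$ in probability, inside the box.

Each live line passing through $\lfloor\ell x\rfloor$ ignites it once. Almost surely no child is born at $x$ in the limit. Apart from these lines, the site can only be ignited by a branch. This requires an open first step at the next site of some line, or a root within distance $N$ that is not quiet. By \eqref{quiet}, applied from the birth of the line, this has probability $O(\pi^{-1}+N\pi^{-2})$ per line. Hence $M^\theta_t(x)=M_t(x)$ with probability tending to $1$. Convergence in probability at each point gives joint convergence in law.
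\end{proof}

\section{Convergence in the slow regime}
\subsection{Proof of Theorem \ref{main}}
Under \eqref{slow} we have $\log\pi\le\log(1/\la)\ll\tau$. By \eqref{betatau}, Theorem \ref{general} with $\theta=\tau$ gives point 3 and the ``if'' part of point 2. With $\theta=1/\beta$ it gives the last statement of point 4, since then $\la\pi\theta^2=(\beta\tau)^{-2}\to0$.

For the other statements we use the following remark. Among $O(1/\la)$ given sites, all have received a seed by time $2\log(1/\la)$, with probability tending to $1$. From then on, those that have never burnt are occupied. By \eqref{ahead}, a line started by a match on such a site keeps burning until it meets a site reached by the fire of another match.

\step{Point 1} Rescale time by $\theta$ and space by $1/(\la\theta)$. The matches converge to a Poisson measure of intensity $1$. In a bounded box they all fall after time $2\log(1/\la)$, with high probability. A line covers $O(\pi\theta)=o(1/(\la\theta))$ sites in the time considered. So the fire of each match stays within rescaled distance $o(1)$ of it, and so does any influence entering from the sides of the box. By the remark, there is a burning site near each match from its fall onwards, and all sites away from the matches are occupied. This proves point 1.

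\step{Point 4} Rescale by $\tau$ and $\pi\tau$, and localize as in Subsection \ref{loc}. Let $(z,s)$ be the mark minimizing $s+|z|$, and let $\zeta$ be this minimum. Then $\pp[\zeta>t]=e^{-t^2}$. The segment from $(z,s)$ to $(0,\zeta)$ is at positive distance from the forward cones of the other marks. By the remark, $\zeta_1/\tau\to\zeta$. Say that the fire comes from the left, and fix $K$. As $\pi/\beta\ll\pi\tau$, with high probability the sites of $[1,3K\pi/\beta]$ are occupied at time $\zeta_1$, and no match falls on them during the next $K/\beta$ time units.

Now consider the process started from a single fire, without matches. Condition on the first ring at $0$ and on the next seed there. Let $R_\pm$ be the time at which the half-line $\pm\{1,2,\dots\}$ would reignite $0$ if the other half-line were absent. These two times are conditionally i.i.d., and $0$ is reignited at $R_+\wedge R_-$. By Jensen's inequality and Theorem \ref{general},
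\[\limsup\pp[R_+>K/\beta]^2\le\lim\pp[R_+\wedge R_->K/\beta]=\pp[M_K(0)=0]\le e^{-K/2},\]
where $M$ refers to $\mathrm{FP}(0,1)$. The last bound holds because the first child of the right front, if born before $K/2$, reaches $0$ before $K$ unless another front has crossed $0$.

By the strong Markov property at $\zeta_1$ and the argument of Subsection \ref{loc}, we conclude that $\limsup\pp[\zeta_2-\zeta_1>K/\beta]\le e^{-K/4}$.

\step{Point 2, necessity} Suppose that $y_{\la,\pi}$ does not tend to $+\infty$, and pass to a subsequence along which it has a limit in $[-\infty,\infty)$. If this limit is $-\infty$, point 4 gives $\pp[M^\tau_t(0)=1]\to0$, whereas the PNG height equals $1$ with positive probability.

Otherwise the limit is $\mathrm{FP}(1,b)$ with $b>0$, and $\pp[M_t(0)\ge2]\ge c_bt^3$ for small $t$. Indeed, it suffices that the triangle below $(0,t)$ contain exactly one mark, that it lie in $[-t/8,0)\times[0,t/8]$, and that its right front branch within time $t/4$ after crossing $0$. For the PNG model two marks are needed in the triangle, which has probability at most $t^4/2$. So the two laws differ.\qed

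\subsection{Cluster size distribution}
\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, both claims concern the flat PNG model. For intensity $2$, its height at $0$ satisfies $\pp[\text{height}\le2t+2^{-2/3}t^{1/3}\xi]\to F_1(\xi)$; see \cite{br,ps1}, and \cite[Section 1]{fe} for this normalization. Replacing $t$ by $t/\sqrt2$ gives the second claim.

For the first claim we use the comparison method of Cator and Pimentel \cite{cp}. Let $L(y,x)$ be the largest number of marks on a $1$-Lipschitz path from $(y,0)$ to $(x,t)$. The PNG model with initial height $H_0$ is $H_t(x)=\max_y(H_0(y)+L(y,x))$, and $M$ corresponds to $H_0=0$. We need two known facts.
\begin{itemize}
\item If the up and down steps of $H_0$ are independent Poisson processes with intensities $\rho_+,\rho_-$ and $\rho_+\rho_-=1/2$, then the same holds for $H_t$ \cite{ps2}.
\item For fixed $x$, $L(ty,x)/t\to\sqrt{2(1-y^2)}$ in probability \cite{ad}. By monotonicity this is uniform in $y$ and in bounded $x$.
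\end{itemize}
Let $H^u$ be the stationary model with $\rho_+-\rho_-=u$, built from the same marks as $M$. Fix $A,u>0$. For $|x|\le A$, the maximizing $y$, divided by $t$, tends to $0$ for $M$, to a positive constant for $H^u$, and to a negative constant for $H^{-u}$. Crossing of optimal paths gives
\[L(y',x')+L(y,x)\le L(y',x)+L(y,x')\qquad\text{for }y'\le y,\ x\le x'.\]
So, with probability tending to $1$, for all $-A\le x\le x'\le A$,
\[H^{-u}_t(x')-H^{-u}_t(x)\le M_t(x')-M_t(x)\le H^u_t(x')-H^u_t(x).\]
For $(x,x')=(-A,A)$, the difference of the outer terms is an integer with mean $4Au$ and bounded variance, and it is nonnegative with high probability. It is therefore nonzero with probability at most $4Au+o(1)$. When it vanishes and the inequalities hold, $M_t$ and $H^u_t$ have the same steps in $(-A,A)$. The steps of $H^u_t$ form a Poisson process of intensity $\sqrt{2+u^2}$. Letting $u\to0$, the steps of $M_t$ converge to a Poisson process of intensity $\sqrt2$. Its gap around $0$ has law $\Gamma(2,\sqrt2)$.
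\end{proof}

\end{document}
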